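\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Rigidity of hike posets: recognizing graphs and digraphs among all digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giscard and Rochet proved that the hike poset distinguishes connected undirected graphs from one another, with one exceptional pair, and observed that this fails for digraphs. We show that, once inessential vertices are eliminated, the poset often identifies a graph among \emph{all} digraphs, loops and parallel arcs allowed. For a connected graph that is not a star and has no vertex of degree two on a triangle, this holds if and only if no two vertices of degree three have the same closed neighborhood. We also prove a directed theorem that requires no cycle of length two. It implies that almost all digraphs, oriented graphs and tournaments are determined by their hike posets up to reversal.
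\end{abstract}

\section{Introduction}

The simple cycles of a digraph $G$ generate a trace monoid in which two cycles commute when they are vertex-disjoint. This monoid goes back to Cartier and Foata \cite{CF}, and it is a monoid of heaps in the sense of Viennot \cite{V}. Giscard and Rochet \cite{GR} called its elements hikes and studied the poset $P_G$ that they form under left division. The poset records which cycles meet, but neither their lengths nor their vertices. The main theorem of \cite{GR} states that two connected undirected graphs with isomorphic hike posets are isomorphic, unless they are $K_3$ and $K_{1,5}$. Its proof locates the backtracks, that is, the cycles of length two, and applies Whitney's theorem on line graphs \cite{W}.

That theorem compares two graphs which are both known to be undirected, and \cite{GR} gives non-isomorphic digraphs with the same poset. Fromentin, Giscard and Karaboghossian \cite{FGK} raised the problem of describing all digraphs with a given hike monoid. They reduced it to digraphs of in- and out-degrees at least two, showed that many graph properties can be lost, and stressed that the argument of \cite{GR} depends entirely on backtracks. The directed Whitney-type theorems of Thomassen \cite{T} do not apply, since they start from a bijection between arcs.

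Here we assume nothing about the second digraph. Subdividing an arc leaves the poset unchanged, so we first eliminate the vertices that play no role, and we call $G$ rigid if its poset then determines a unique digraph up to reversal. Among connected graphs other than stars with no vertex of degree two on a triangle, we determine exactly which are rigid (Theorem~\ref{thm:A}). They include all $3$-connected graphs except $K_4$, which is not rigid. We then prove rigidity for digraphs of large degree whose one-way arcs are held together by triangles (Theorem~\ref{thm:B}), and hence for almost all digraphs and tournaments. For tournaments with many triangles on every arc, we find all digraphs with the same poset (Theorem~\ref{thm:T}).

Section~\ref{sec:setting} sets out the definitions and the common method. We show that the cycles through a vertex of $G$ correspond to cycles that still share a vertex in the unknown digraph. This produces a copy of $G$, and a count of cycles shows that nothing else is present. Section~\ref{sec:undirected} treats undirected graphs and Section~\ref{sec:directed} treats digraphs. The cases left open are listed in the conclusion.

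\section{General setting}\label{sec:setting}

Digraphs are finite and may have loops and parallel arcs. Cycles and paths are simple and directed, and a path may be a single vertex. Two subgraphs \emph{meet} if they share a vertex. A \emph{graph} is simple and undirected. We identify it with its bi-directed version, and each edge with its backtrack.

\subsection{Hike posets and reduced digraphs}

The \emph{dependence graph} $\gamma(D)$ has the cycles of $D$ as vertices, two distinct cycles being adjacent when they meet. It determines the hike monoid, hence $P_D$. Conversely, the cycles are the atoms of $P_D$, and two distinct atoms have a common upper bound exactly when they are disjoint \cite{GR}. Thus $P_D\cong P_{D'}$ if and only if $\gamma(D)\cong\gamma(D')$.

A vertex is \emph{essential} if it carries a loop or is the only common vertex of two cycles. A digraph is \emph{reduced} if every vertex is essential and every arc lies on a cycle. By Menger's theorem, every strongly $2$-connected digraph is reduced.

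Every digraph can be reduced without changing its poset, by the following variant of the reduction in \cite{FGK}. Arcs on no cycle are deleted. An inessential vertex $q$ is deleted, and an arc $a\to b$ is added for each pair of arcs $a\to q\to b$. No cycle uses two new arcs, since otherwise two old cycles would meet only in $q$. So old and new cycles correspond bijectively, and two cycles that met in $q$ also meet elsewhere.

\begin{definition}
A digraph $G$ is \emph{rigid} if all reduced digraphs with hike poset isomorphic to $P_G$ are isomorphic to one another, up to reversing all arcs.
\end{definition}

A connected graph $G$ on at least three vertices reduces to the digraph $G^\circ$ in which each pendant edge is replaced by a loop at its non-leaf end. It is therefore rigid when $G^\circ$ is the only reduced digraph with its poset.

\subsection{Intersections of cycles}

Two distinct cycles $A,B$ \emph{meet along $m$ paths} if their common vertices and arcs form $m$ disjoint paths, the \emph{segments}. Each cycle consists of the segments and $m$ \emph{ears} joining them. If $m=1$, the pair is \emph{simple}, and $A\cup B$ contains no third cycle. If $m\ge2$, every third cycle in $A\cup B$ uses an ear of $A$ and an ear of $B$. In that case each ear of $A$ is closed by a subpath of $B$ into its \emph{ear cycle}. This is a third cycle, which uses no other ear of $A$ and omits an ear of $B$.

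\begin{lemma}\label{lem:ears}
Let $A,B$ meet along at least two paths.
\begin{itemize}
\item[i)] Let $q$ be a segment, and let $U$ be a strongly connected subgraph that misses $B$ and meets both ears of $A$ adjacent to $q$. Then the union of $q$, these two ears and $U$ contains a cycle through $q$.
\item[ii)] Let $A^*$ be a cycle that misses $B$ and meets every ear of $A$. Let $B^*$ be a cycle that misses $A\cup A^*$ and meets every ear of $B$. Then there are disjoint cycles $W,W'$ such that $W$ meets $B$ but not $B^*$, and $W'$ meets $A$ but not $A^*$.
\end{itemize}
\end{lemma}

\begin{proof}
For i), follow $A$ from $q$ until it first meets $U$, travel in $U$ to the last vertex of $U$ on the ear entering $q$, and return to $q$. For ii), apply i) at two different segments $q,q'$. This gives $W\subseteq A\cup A^*$ with $W\cap B=q$, and $W'\subseteq B\cup B^*$ with $W'\cap A=q'$.
\end{proof}

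Three cycles form a \emph{skew triple} if their pairs are simple but they have no common vertex. The three segments are then disjoint and cut each cycle into two \emph{sides}. After contracting the segments, the union is a subdivided bi-directed triangle. It contains two further cycles $Y,Y'$, each made of the three segments and one side of each cycle, with no side used by both. We call $Y,Y'$ the \emph{rims} of the triple. They meet along three paths.

The next lemma adapts the Helly property of intervals.

\begin{lemma}\label{lem:helly}
Let each of $Z_1,\dots,Z_n$ form a simple pair with a cycle $Z_0$, and suppose that the paths $I_i=Z_0\cap Z_i$ meet pairwise but have no common vertex. Then $Z_0$ lies in the union of two or three of $Z_1,\dots,Z_n$, and these either include a non-simple pair or form a skew triple.
\end{lemma}

\begin{proof}
Suppose that no two or three of the $I_i$ cover all arcs of $Z_0$. Then any three lie in a common path, so they share a vertex. The sets $I_1\cap I_i$ are thus pairwise meeting subpaths of $I_1$ and have a common vertex, a contradiction.

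Take a minimal cover with at most three members. If it has two, their union contains the third cycle $Z_0$, so the pair is not simple. Otherwise call the members $I_1,I_2,I_3$, in cyclic order, and choose an arc $e_j$ of $Z_0$ that lies on $I_j$ only. The path $I_1\cap I_2$ lies between $e_1$ and $e_2$, and misses $I_3$. Of the cycles $Z_1,Z_2$, only $Z_1$ enters this path by an arc of $Z_0$, and only $Z_2$ leaves it by one. It is therefore a segment of $Z_1,Z_2$. If all three pairs are simple, the triple is skew.
\end{proof}

\subsection{From common vertices to isomorphism}

An \emph{embedding} $\gamma(D)\to\gamma(G)$ is an injection $Y\mapsto\bar Y$ from the cycles of $D$ to those of $G$, such that two cycles meet if and only if their images do. We write $Z_c$ for the cycle of $D$ with image $c$.

\begin{lemma}\label{lem:assembly}
Let $H$ be a digraph in which every arc lies on a cycle. Suppose that the vertices $v$ of $H$ are assigned distinct vertices $p_v$ of $D$. Suppose that the arcs $uv$ are assigned distinct paths $\pi(uv)$ from $p_u$ to $p_v$ (cycles through $p_u$, for loops) containing no other $p_w$, such that:
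\begin{itemize}
\item[a)] arcs with no common end have disjoint paths;
\item[b)] for arcs $uv,vw$ with $u,v,w$ distinct, there is a simple pair $A\supseteq\pi(uv)$, $B\supseteq\pi(vw)$ with $p_u\notin B$ and $p_w\notin A$;
\item[c)] $\pi(uv)\cup\pi(vu)$ is a cycle for each backtrack.
\end{itemize}
Then concatenating the paths along a cycle $C$ of $H$ gives a cycle $Y_C$ of $D$. If there is an embedding $\gamma(D)\to\gamma(H)$, it is onto, and if moreover $D$ is reduced, then $D\cong H$.
\end{lemma}

\begin{proof}
In b), a second common vertex of $\pi(uv)$ and $\pi(vw)$ would be joined to $p_v$, in one direction or the other, by a path common to $A$ and $B$. That path would contain $p_u$ or $p_w$, which is impossible. So $Y_C$ is a cycle. It determines $C$, since the vertices $p_v$ cut it into the paths $\pi(e)$.

Given an embedding, $\gamma(D)$ has no more vertices and no more edges than $\gamma(H)$. The map $C\mapsto Y_C$ is injective and preserves adjacency, so it is an isomorphism, and the embedding is onto. Hence every cycle of $D$ contains some $p_v$, and any two cycles that meet share some $p_v$. If $D$ is reduced, it has no other vertices, so each $\pi(e)$ is a single arc. Every arc of $D$ is of this form, since it lies on some $Y_C$.
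\end{proof}

\section{Characterization of undirected graphs among all digraphs}\label{sec:undirected}

An \emph{apex} is a vertex of degree two lying on a triangle. \emph{Cubic twins} are two adjacent vertices of degree three with the same two other neighbors. We write $N(x)$ for the set of neighbors of $x$.

\begin{theorem}\label{thm:A}
Let $G$ be a connected graph that is not a star and has no apex. Then $G$ is rigid if and only if it has no cubic twins.
\end{theorem}

In particular, the following connected graphs are rigid: those of minimum degree at least four, the triangle-free graphs other than stars, and the $3$-connected graphs other than $K_4$. Since $G^\circ$ determines $G$, rigidity contains the conclusion of \cite{GR}.

\subsection{Recovering the vertices}

We prove a stronger form of sufficiency, which is suited to induction. Necessity is proved in \S\ref{sec:constr}.

\begin{proposition}\label{prop:A}
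Let $G$ be a connected graph, other than a star, with no apex and no cubic twins. Consider an embedding $\gamma(D)\to\gamma(G)$ whose image contains every edge of $G$. Then:
\begin{itemize}
\item[i)] the pair $Z_e,Z_f$ is simple whenever $e,f$ are adjacent edges, not both pendant;
\item[ii)] the embedding is onto, and $D\cong G^\circ$ if $D$ is reduced.
\end{itemize}
\end{proposition}

We argue by induction on the number of vertices of $D$. The three lemmas below are stated under the hypotheses of the proposition, which is assumed for smaller digraphs.

A vertex is \emph{hidden} by a set $S$ if it lies outside $S$ and all its neighbors lie in $S$. Vertices hidden by $S$ are pairwise non-adjacent. We repeatedly use the following fact.
\begin{quote}
If $Y\subseteq Z_{e_1}\cup\dots\cup Z_{e_r}$ and $S$ is the set of ends of the edges $e_i$, then every vertex of $\bar Y$ is in $S$ or hidden by $S$.
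\end{quote}
Indeed, if an edge $g$ misses $S$, then $Z_g$ misses $Y$. If $l$ is a leaf adjacent to $v$, we say that $Z_{vl}$ is \emph{pendant at $v$}.

\begin{lemma}\label{lem:pendant}
Let $L$ be pendant at $v$, and let $va$ be a non-pendant edge.
\begin{itemize}
\item[i)] The pair $Z_{va},L$ is simple. If $L'$ is also pendant at $v$, then $Z_{va},L,L'$ have a common vertex.
\item[ii)] A cycle that meets $L$ along two or more paths is pendant at $v$.
\item[iii)] If $vb$ is also non-pendant, then $L\not\subseteq Z_{va}\cup Z_{vb}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a neighbor $x\ne v$ of $a$. Let $U$ be the union of $Z_{va}$ and the cycles pendant at $v$. A cycle $W\neq Z_{va}$ in $U$ meets a pendant cycle, so $v\in\bar W$. As there is no apex, the hidden vertices are leaves, and $W$ is pendant at $v$. Thus $Z_{va}$ is the only cycle in $U$ that meets $Z_{ax}$.

If the pair $Z_{va},L$ were not simple, an ear of $Z_{va}$ met by $Z_{ax}$ would give a second such cycle. If $L,L'$ met $Z_{va}$ in disjoint paths, then $Z_{ax}$ would meet one of the two subpaths of $Z_{va}$ between them. Closing that subpath inside $L\cup L'$ would again give a second such cycle. This proves i).

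Statements ii) and iii) are clear if $L$ is a loop. Otherwise contract $L$ to a single vertex, keeping one of its arcs as a loop. The cycles of the resulting digraph $D'$ correspond to $L$ and to the cycles of $D$ that meet $L$ along at most one path. Intersections are preserved, because any two cycles meeting $L$ have images through $v$ and so already meet in $D$. For each cycle pendant at $v$ that has disappeared, add a loop at the contracted vertex. By i), we obtain an embedding $\gamma(D')\to\gamma(G)$ whose image contains every edge. By induction it is onto. So no cycle has disappeared except those pendant at $v$, which proves ii).

Suppose that $L\subseteq Z_{va}\cup Z_{vb}$. The single ears of $Z_{va}$ and $Z_{vb}$ off $L$ then start at different vertices and end at different vertices. By induction the pair is simple in $D'$, so the two ears have no common inner vertex. With two subpaths of $L$, they form a cycle that meets $L$ along two paths. This cycle meets $Z_{ax}$, contradicting ii).
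\end{proof}

\begin{lemma}\label{lem:pairs}
If $e=uv$ and $f=vw$ are distinct non-pendant edges, then the pair $Z_e,Z_f$ is simple.
\end{lemma}

\begin{proof}
Suppose that they meet along $m\ge2$ paths. Let $Q$ be the set of vertices with neighborhood exactly $\{u,v,w\}$, and let $Y$ be a third cycle in $Z_e\cup Z_f$. Then $\bar Y$ meets $e$ and $f$, and it is not a pendant edge by Lemma~\ref{lem:pendant}. As there is no apex, each hidden vertex on $\bar Y$ belongs to $Q$ or has neighborhood $\{u,w\}$. If $\bar Y$ avoids $u$, it contains $v$ and hence no vertex of the latter kind. Since $\bar Y\ne f$, and by symmetry,
\begin{equation}\label{eq:Q}
\text{if $\bar Y$ avoids $u$ or avoids $w$, then it contains a vertex of $Q$.}
\end{equation}

\emph{Case 1: $Q=\emptyset$.} The sets $X=N(u)\setminus\{v,w\}$ and $X'=N(w)\setminus\{u,v\}$ are non-empty, since $u,w$ are neither leaves nor apexes. Apply \eqref{eq:Q} to the ear cycles. We find that $Z_{ux}$ meets every ear of $Z_e$ for each $x\in X$, and that $Z_{wx'}$ meets every ear of $Z_f$ for each $x'\in X'$. If we can choose $x\ne x'$, Lemma~\ref{lem:ears} gives disjoint cycles $W,W'$ such that $\bar W$ meets $f$ but avoids $w$, and $\bar W'$ meets $e$ but avoids $u$. Both images contain $v$, a contradiction.

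Otherwise $X=X'=\{x\}$, and $u,w$ are non-adjacent because they are not cubic twins. By \eqref{eq:Q}, $\bar Y$ is an orientation of the square $uvwx$. Thus $x$ is hidden and $N(x)=\{u,w\}$. Since $Z_{ux}$ meets every ear of $Z_e$, the union $Z_e\cup Z_{ux}$ contains at least two further cycles. Their images meet $e$ and $ux$, so they must be the two orientations of the square. Hence $Y\subseteq Z_e\cup Z_{ux}$. This is impossible, because $Y$ uses an ear of $Z_f$ and $Z_f$ misses $Z_{ux}$.

\emph{Case 2: $Q\ne\emptyset$.} Let $z\in Q$. A vertex with neighborhood $\{v,u,z\}$ could only be $w$, which would then be a cubic twin of $z$. So the pair $Z_e,Z_{uz}$ is simple by Case~1, and $Z_{uz}$ meets exactly one ear of $Z_e$. Likewise, $Z_{wz}$ meets exactly one ear of $Z_f$.

Let $E_1,\dots,E_m$ be the ears of $Z_e$ in cyclic order, with ear cycles $Y_1,\dots,Y_m$. If some $\bar Y_i$ contained $u$, every $Z_{uz}$ with $z\in Q$ would meet $E_i$, and any other $\bar Y_j$ would violate \eqref{eq:Q}. So each $\bar Y_i$ avoids $u$ and contains some $z_i\in Q$. The cycle $Z_{uz_i}$ meets $E_i$, and the $z_i$ are distinct. Symmetrically, each ear of $Z_f$ is met by some $Z_{wz}$ with $z\in Q$, different ears having different $z$. As $Y_i$ omits an ear of $Z_f$, its image avoids $w$ too. Therefore $Y_i=Z_{vz_i}$, and this cycle consists of $E_i$, one ear of $Z_f$ and two segments.

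Suppose that $m\ge3$. Apply Lemma~\ref{lem:ears} to the segment between $E_1$ and $E_2$, with $U=Z_{uz_1}\cup Z_{uz_2}$. The resulting cycle meets $Z_f$ and misses $Z_{wz_3}$, so its image contains $v$. Yet it misses $Z_{vz_3}$, a contradiction.

Thus $m=2$ and $Z_e\cup Z_f=Z_{vz_1}\cup Z_{vz_2}$. Every edge at $u$ or $w$ meets $vz_1$ or $vz_2$, so $N(u)=N(w)=\{v,z_1,z_2\}$. The edges
\[
g_1=uz_1,\qquad g_2=z_1w,\qquad g_3=wz_2,\qquad g_4=z_2u
\]
form a square that is a component of $G-v$. Put $R_i=Z_{g_i}$, with indices modulo $4$. By Case~1, the pair $R_i,R_{i+1}$ is simple. Let $r_i$ be its segment. Each $R_i$ meets $Z_e\cup Z_f$ along one path $t_i$, and these four paths lie in the four different ears. Contract the $r_i$, the $t_i$ and the two segments $q,q'$ of $Z_e,Z_f$. We obtain ten distinct vertices, and the ears read
\[
q\to t_1\to q',\qquad q\to t_3\to q',\qquad q'\to t_2\to q,\qquad q'\to t_4\to q .
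\]

Call $R_i$ positive if it visits $r_{i-1},t_i,r_i$ in this cyclic order, and negative otherwise. Suppose that $R_i,R_{i+1}$ have the same sign. Then one of the paths $t_i\to r_i\to t_{i+1}$ and $t_{i+1}\to r_i\to t_i$ in $R_i\cup R_{i+1}$ misses $R_{i-1}\cup R_{i+2}$. Close it through just one of $q,q'$. The image of the resulting cycle contains exactly one vertex of the square, so it is an edge from $v$ to the square. But the four cycles with such an image contain both $q$ and $q'$. The signs therefore alternate.

Choose a positive $R_i$, and exchange the names $q,q'$ if necessary so that $q\to t_i\to q'$. We then have the three cycles
\[
(q',t_{i+1},r_i,r_{i-1},t_i),\qquad (q,t_i,r_i,r_{i-1},t_{i-1}),\qquad (q',t_{i+1},r_i,r_{i-1},t_{i-1},q,t_i).
\]
All three differ from $R_i$, meet $R_{i-1}$ and $R_{i+1}$, and miss $R_{i+2}$. Their images must be orientations of the triangle spanned by $v$ and $g_i$, and there are only two.
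\end{proof}

\begin{lemma}\label{lem:triples}
If $va,vb,vc$ are distinct edges, at most one of them pendant, then $Z_{va},Z_{vb},Z_{vc}$ have a common vertex.
\end{lemma}

\begin{proof}
Otherwise they form a skew triple, which we denote by $(v;a,b,c)$. Let $Y,Y'$ be its rims and put $T=\{a,b,c\}$. The images $\bar Y,\bar Y'$ meet the three edges and differ from them. Every edge with an end in $T$ meets at least one of $\bar Y,\bar Y'$. If one rim were pendant at $v$, the other would be too, by Lemma~\ref{lem:pendant}. This is impossible because $T$ contains a non-leaf. As there is no apex, a hidden vertex on $\bar Y$ or $\bar Y'$ therefore has at least two neighbors in $T$.

Let $tx$ be an edge with $t\in T$ and $x\notin T\cup\{v\}$. Then $Z_{tx}$ meets $Z_{vt}$ along a single path and misses the two other cycles, so this path lies inside one side. Hence
\begin{equation}\label{eq:one}
\text{exactly one of $\bar Y,\bar Y'$ meets $tx$.}
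\end{equation}
In particular, no hidden vertex lies on both images. There are two types of triple.

\emph{Type I: a vertex of $T$, say $a$, lies on both images.} By \eqref{eq:one}, and since $a$ is neither a leaf nor an apex, $N(a)=\{v,b,c\}$.

\emph{Type II: the images meet only in $v$.} One of them contains at most one vertex of $T$, and hence a hidden vertex. By \eqref{eq:one}, the other avoids two vertices of $T$, and so contains a hidden vertex as well. We obtain distinct hidden vertices $z\in\bar Y$ and $z'\in\bar Y'$. Each image has at most one vertex in $T$, so each of $z,z'$ is adjacent to $v$, in addition to two vertices of $T$.

We first exclude type II. Let $b\in T$ be a common neighbor of $z,z'$. By \eqref{eq:one}, $b$ lies on neither image, and $Z_{bz},Z_{bz'}$ meet $Z_{vb}$ on different sides. So $(b;v,z,z')$ is skew. It is not of type I, since $z,z'$ are non-adjacent and $v$ is adjacent to $a$. Being of type II, it has two hidden vertices, each adjacent to $b$ and to two of $v,z,z'$. These can only be $a$ and $c$. The edges $ab$ and $bc$ then force $a$ and $c$ onto the original images, say $a\in\bar Y$ and $c\in\bar Y'$. By \eqref{eq:one}, neither $az'$ nor $cz$ is an edge. Thus $N(a)=\{v,b,z\}$ and $N(z)=\{v,b,a\}$, so $a,z$ are cubic twins.

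Every skew triple under consideration is therefore of type I. Let $(v;a,b,c)$ be one, with $N(a)=\{v,b,c\}$. Each of $b,c$ has a neighbor outside $T\cup\{v\}$, since it is neither an apex nor a cubic twin of $a$. So neither lies on both images. A hidden vertex on one image would be adjacent to $b$ and $c$, forcing the other image to be $va$. Hence there is none, and we may assume that $\bar Y,\bar Y'$ have vertex sets $\{v,a,b\}$ and $\{v,a,c\}$.

The triple $(a;v,b,c)$ is not skew, since type I would give $a$ a cubic twin. Let $p$ be a common vertex of $Z_{va},Z_{ab},Z_{ac}$. It misses $Z_{vb}\cup Z_{vc}$, so it lies inside a side of $Z_{va}$. By the symmetry between $b$ and $c$, assume $p\in Y$. Write $I_{st}=Z_{vs}\cap Z_{vt}$. Reversing $D$ if necessary, we may assume that $Y$ visits $I_{ab},p,I_{ac},I_{bc}$ in this order.

We claim that $Z_{ac}$ meets $I_{ac}$. Otherwise $Z_{va},Z_{vc},Z_{ac}$ is skew. Only leaves can be hidden by $\{v,a,c\}$, so the rims of this triple map to the two orientations of the triangle $vac$. One of them is then $Y'$. But $Y'$ contains a side of $Z_{vb}$, whose arcs lie in none of $Z_{va},Z_{vc},Z_{ac}$. This proves the claim.

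The path $Z_{ac}\cap Z_{va}$ thus contains $p$, meets $I_{ac}$ and misses $I_{ab}$. So $Z_{ac}$ enters the first vertex of $I_{ac}$ by an arc outside $Z_{vc}$. The path $Z_{ac}\cap Z_{vc}$ starts at that vertex and misses $I_{bc}$, so it lies in $Y$. Let $x\notin T\cup\{v\}$ be a neighbor of $c$. As $c\in\bar Y'$, the cycle $Z_{cx}$ meets $Z_{vc}$ inside the side belonging to $Y'$. Hence $(c;v,a,x)$ is skew. It is not of type I, since $a,x$ are non-adjacent and $v$ is adjacent to $b$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Part i) follows from Lemmas~\ref{lem:pendant} and~\ref{lem:pairs}. Let $v$ be a non-leaf. As $G$ is not a star, it has a non-pendant edge $va$. By Lemmas~\ref{lem:pendant} and~\ref{lem:triples}, the other cycles $Z_{vb}$ meet $Z_{va}$ along pairwise meeting paths.

Suppose that these paths have no common vertex, and take the two or three cycles $Z_{vb}$ covering $Z_{va}$ given by Lemma~\ref{lem:helly}. For each neighbor $x\ne v$ of $a$, the cycle $Z_{ax}$ meets one of them, so $x$ is one of these vertices $b$. Since $a$ is neither a leaf nor an apex, at least two of them are non-leaves. At most one of the covering cycles is thus pendant, and the conclusion of Lemma~\ref{lem:helly} contradicts i) or Lemma~\ref{lem:triples}.

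Hence some vertex $p_v$ lies on $Z_e$ for all edges $e$ at $v$. It lies on no other $Z_e$. Indeed, $v$ is neither a leaf nor an apex, so an edge avoiding $v$ misses some edge at $v$. For a non-pendant edge $uv$, cut $Z_{uv}$ at $p_u,p_v$ into paths $\pi(uv),\pi(vu)$. Assign the pendant cycles to the loops of $G^\circ$. Lemma~\ref{lem:assembly}, with $H=G^\circ$, gives ii).
\end{proof}

\subsection{Construction of non-isomorphic digraphs with the same poset}\label{sec:constr}

\begin{proof}[End of the proof of Theorem~\ref{thm:A}]
Let $x,y$ be cubic twins with other neighbors $u,v$. In $G^\circ$, keep the backtrack $xy$ and delete the other arcs at $x$ and $y$. Add two vertices $s,t$, the arcs $u\to x$ and $v\to y$, all arcs from $\{x,y\}$ to $\{s,t\}$, and all arcs from $\{s,t\}$ to $\{u,v\}$. Call the result $D$.

A \emph{passage} is a path or cycle that starts and ends in $\{u,v\}$ and whose inner vertices form a non-empty subset of $\{x,y,s,t\}$. It is \emph{short} if it visits only one of $x,y$. In $G^\circ$, a passage is specified freely by its start, its end, whether it is short, and its first inner vertex, $x$ or $y$. In $D$ the same holds, with the last datum replaced by the choice of $s$ or $t$. In both digraphs, two passages with different starts have disjoint interiors exactly when both are short and their last data differ. The backtrack $xy$ meets every passage. Matching the passages therefore gives $\gamma(D)\cong\gamma(G)$.

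The cycles $xy$, $uxs$, $uxt$, $vys$ and $vyt$ show that $x,y,s,t$ are essential. So are $u$ and $v$, which are not apexes and thus have neighbors other than $x,y$. The remaining vertices keep their backtracks and loops. Hence $D$ is reduced, and it has two more vertices than $G^\circ$.
\end{proof}

For example, $K_4$ shares its hike poset with a reduced digraph on six vertices. Both have twenty cycles, with exactly three disjoint pairs.

\begin{remark}\label{rem:sharp}
Neither hypothesis of Theorem~\ref{thm:A} can simply be dropped. The star $K_{1,5}$ has the poset of $K_3$. Next, let $G$ be a triangle $uxv$ with a leaf at $u$ and a leaf at $v$, which has no cubic twins. In $G^\circ$, replace the backtrack $uv$ by three parallel arcs from $u$ to $v$. In both digraphs exactly three cycles contain $u$ and $v$, and they meet every cycle. The other cycles are unchanged, so $G$ is not rigid.
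\end{remark}

\section{Characterization of digraphs by the hike poset}\label{sec:directed}

In this section $G$ is a digraph without loops or parallel arcs. Two vertices are neighbors if an arc joins them in either direction. An arc is \emph{one-way} if the opposite arc is absent, and a \emph{strict triangle} is a cycle formed by three one-way arcs. Lying on a common strict triangle generates an equivalence relation on the one-way arcs, whose classes we call \emph{triangle classes}.

\begin{definition}
The digraph $G$ is \emph{ample} if every vertex has at least eight neighbors and every one-way arc lies on at least eight strict triangles.
\end{definition}

\begin{theorem}\label{thm:B}
Let $G$ be ample, with at most one triangle class. Then every reduced digraph with hike poset isomorphic to $P_G$ is isomorphic to $G$ or to its reverse.
\end{theorem}

\subsection{Recovering the vertices and the arcs}

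Let $G$ be ample, with any number of triangle classes, and fix an isomorphism $\gamma(D)\to\gamma(G)$. Call the backtracks and strict triangles of $G$ \emph{basic}. The vertex set of a basic cycle contains no other cycle. Two distinct basic cycles that meet either share one vertex or are strict triangles sharing an arc. Set operations on cycles of $G$ refer to their vertex sets. Ampleness gives the first of the following properties, and the second follows from it.
\begin{itemize}
\item[(E)] Let $X$ be a vertex or a pair of neighbors, and let $S$ be a set of at most seven other vertices. Then some basic cycle contains $X$ and avoids $S$.
\item[(F)] Let $|S|\le7$. If $Y$ lies in a union of cycles $Z_c$ with $c\subseteq S$, then $\bar Y\subseteq S$.
\end{itemize}
Property (E) also shows that $G$ is reduced.

\begin{lemma}\label{lem:Bpairs}
If distinct basic cycles $c,c'$ meet, then the pair $Z_c,Z_{c'}$ is simple.
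\end{lemma}

\begin{proof}
Suppose not, and take a basic cycle $k\supseteq c\setminus c'$ avoiding $c'$. By (F), the ear cycle of each ear of $Z_c$ has its image in $c\cup c'$. This image is not $c'$, so it meets $k$. Thus $Z_k$ meets every ear of $Z_c$.

If $c\cap c'=\{v\}$, take also a basic cycle $k'\supseteq c'\setminus c$ avoiding $c\cup k$. Then $Z_{k'}$ meets every ear of $Z_{c'}$. Lemma~\ref{lem:ears} gives two disjoint cycles whose images both contain $v$, a contradiction. If $c,c'$ share an arc, then $c,k$ share one vertex and the pair $Z_c,Z_k$ is not simple. This is the case just excluded.
\end{proof}

\begin{lemma}\label{lem:Bvertex}
For each vertex $v$ of $G$ there is a vertex $p_v$ of $D$ such that, for every basic cycle $c$, we have $p_v\in Z_c$ if and only if $v\in c$.
\end{lemma}

\begin{proof}
Let $c,c',d$ be distinct basic cycles through $v$, with $d\cap(c\cup c')=\{v\}$. We first show that $Z_c,Z_{c'},Z_d$ have a common vertex. Otherwise they form a skew triple, whose rims $Y,Y'$ have their images in $c\cup c'\cup d$ by (F).

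Take a basic cycle $k\supseteq d\setminus\{v\}$ avoiding $c\cup c'$. By Lemma~\ref{lem:Bpairs}, $Z_k$ meets only one side of $Z_d$, hence only one rim. So at most one of $\bar Y,\bar Y'$ meets $d\setminus\{v\}$. The same argument applies to $c\setminus c'$ and to $c'\setminus c$. We may thus assume $\bar Y'\subseteq c\cup c'$, and then $v\in\bar Y'$ because $\bar Y'$ meets $d$. Being different from $c$ and $c'$, the cycle $\bar Y'$ meets both $c\setminus c'$ and $c'\setminus c$. Therefore $\bar Y\subseteq d\cup(c\cap c')$. Since $\bar Y\ne d$, the cycles $c,c'$ share an arc. Write their vertex sets as $\{v,x,a\}$ and $\{v,x,b\}$. Then $\bar Y'$ is a cycle on $\{v,x,a,b\}$ in which $a,b$ are consecutive.

Now take a basic cycle $k\supseteq\{a,b\}$ avoiding $d\cup\{x\}$. The cycle $Z_k$ misses $Y$ and $Z_d$. It therefore meets $Y'$ along exactly two paths, one inside a side of $Z_c$ and one inside a side of $Z_{c'}$. One of the two resulting ears of $Y'$ contains $Z_c\cap Z_{c'}$, and the other contains $Y'\cap Z_d$. Let $W_1,W_2$ be their respective ear cycles. They use different ears of $Z_k$, and their images lie in $c\cup c'\cup k$.

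The cycle $W_1$ meets $Y$ and misses $Z_d$, so $\bar W_1$ contains $x$ but not $v$. No cycle through $x$ lies in $\{x,a,b\}$. Hence $k$ is a strict triangle, whose third vertex $s$ lies on $\bar W_1$. Take a basic cycle $k'$ through $s$ avoiding $\{v,x,a,b\}$. Then $Z_{k'}$ misses $Y'$ and meets only one ear of $Z_k$, so it misses $W_2$. Thus $\bar W_2\subseteq\{v,x,a,b\}$, and $v\in\bar W_2$ because $W_2$ meets $Z_d$. As the arc between $a$ and $b$ is one-way, the only such cycles are $c,c',\bar Y'$. But $Z_c,Z_{c'},Y'$ all contain $Z_c\cap Z_{c'}$, and $W_2$ misses it. This contradiction proves our first assertion.

Given any three basic cycles through $v$, choose a basic cycle $d$ that meets their union only in $v$. By (F), the three corresponding cycles of $D$ do not cover $Z_d$, so they have a common vertex by Lemma~\ref{lem:helly}. A second application of that lemma gives a vertex $p_v$ on all $Z_c$ with $c$ basic and $v\in c$. If $v\notin c$, then (E) gives a basic cycle through $v$ avoiding $c$, so $p_v\notin Z_c$.
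\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Call a strict triangle $c=uvw$ positive if $Z_c$ visits $p_u,p_v,p_w$ in this cyclic order, and negative otherwise. If strict triangles $c,c'$ share the arc $uv$, the path $Z_c\cap Z_{c'}$ contains $p_u,p_v$ and no other $p_w$. Hence $c,c'$ have the same sign, and $Z_c,Z_{c'}$ use the same path between $p_u$ and $p_v$. The sign is therefore constant on each triangle class.

Let $G'$ be obtained from $G$ by reversing the negative classes. Each arc $uv$ of $G'$ has a path $\pi(uv)$ from $p_u$ to $p_v$ that contains no other $p_w$ and lies in $Z_c$ for \emph{every} basic cycle $c\supseteq\{u,v\}$. By (E), arcs with no common end have their ends in disjoint basic cycles. For arcs $uv,vw$ with $u\ne w$, it likewise gives basic cycles containing $\{u,v\}$ and $\{v,w\}$ that meet only in $v$. So conditions a)--c) of Lemma~\ref{lem:assembly} hold for $H=G'$.

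If there is at most one triangle class, $G'$ is $G$ or its reverse. Then $\gamma(G')\cong\gamma(D)$, and Lemma~\ref{lem:assembly} gives $D\cong G'$ when $D$ is reduced.
\end{proof}

\subsection{Random digraphs and tournaments}

\begin{corollary}
A uniformly random digraph on $n$ labelled vertices, without loops or parallel arcs, is rigid with probability tending to $1$. The same holds for a uniformly random oriented graph and for a uniformly random tournament.
\end{corollary}

\begin{proof}
In all three models the pairs of vertices are independent, and a prescribed one-way arc has probability at least $1/4$. A union bound shows that ampleness fails with exponentially small probability.

Consider disjoint one-way arcs $x_1x_2$ and $x_5x_6$. For two further vertices $x_3,x_4$, the four triples $x_ix_{i+1}x_{i+2}$ are all strict triangles with probability at least $4^{-7}$, and then the two arcs are in the same class. There are $\lfloor (n-4)/2\rfloor$ independent trials. So with probability tending to $1$, any two disjoint one-way arcs are in the same class. In an ample digraph, any two one-way arcs are disjoint from a common third one. There is then only one class, and Theorem~\ref{thm:B} applies.
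\end{proof}

For tournaments the hypothesis on triangle classes can be removed. A \emph{module} is a set $X$ of vertices such that each vertex outside $X$ is joined in the same way to all vertices of $X$. Reversing the arcs inside a module preserves the number of cycles on every vertex set: reverse each cycle contained in $X$, and in any other cycle reverse each maximal subpath contained in $X$. We use a theorem of Boussa\"iri, Ille, Lopez and Thomass\'e \cite{BILT}: if two tournaments on the same vertices have the same vertex sets of $3$-cycles, then one is obtained from the other by successive reversals of modules.

\begin{theorem}\label{thm:T}
Let $G$ be an ample tournament. Up to isomorphism, the reduced digraphs with hike poset $P_G$ are exactly the tournaments obtained from $G$ by successive reversals of modules.
\end{theorem}

\begin{proof}
These tournaments have the same poset as $G$. They are ample, hence reduced.

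Conversely, let $D$ be reduced with $\gamma(D)\cong\gamma(G)$, and construct the tournament $G'$ as in the proof of Theorem~\ref{thm:B}. Every $3$-cycle of $G$ gives a $3$-cycle of $G'$ on the same vertices. Let $C$ be a $3$-cycle of $G'$, and let $Y_C$ be the cycle given by Lemma~\ref{lem:assembly}. For $x\notin C$, take a basic cycle $k$ through $x$ avoiding $C$. The ends of each arc of $C$ lie in a basic cycle avoiding $k$, so $Z_k$ misses $Y_C$. Hence $\bar Y_C\subseteq C$, and the vertices of $C$ span a $3$-cycle of $G$. By \cite{BILT}, $G'$ arises from $G$ by reversals of modules. Thus $\gamma(G')\cong\gamma(D)$, and Lemma~\ref{lem:assembly} gives $D\cong G'$.
\end{proof}

\section{Conclusion}

The reconstruction theorem of \cite{GR} extends in two directions. For a broad class of undirected graphs, the comparison digraph need not be assumed undirected, and cubic twins are the only obstruction. For digraphs, triangles can take the place of backtracks, and the failures of reconstruction found in \cite{GR,FGK} are exceptional.

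We have not classified the rigid stars or the rigid graphs with an apex. The digraphs sharing the poset of a star are those with a prescribed number of cycles, no two disjoint, a class studied by McCuaig \cite{M}. For graphs with an apex, Remark~\ref{rem:sharp} shows that at least one more obstruction occurs. We do not claim that the constant eight in Section~\ref{sec:directed} is optimal. The problem of \cite{FGK} remains open for arbitrary digraphs, and those without short cycles lie beyond the present method.

\end{document}
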